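\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\noindent
{\bf Asymptotic form of the density profile for Gaussian and Laguerre $\beta$ ensembles, uniformly in the temperature}

{\small
\begin{quote}
Forrester, Frankel and Garoni computed the leading corrections to the eigenvalue density of the Gaussian and Laguerre ensembles with $\beta=1,4$ at a fixed point of the bulk. We prove an expansion to all orders whose error bound holds simultaneously for all matrix sizes $N$, all $\beta>0$, all Laguerre parameters, and all positions outside edge zones $O(1+1/\beta)$ mean spacings wide. One formula thus covers the range from $\beta\gg1/N$ to the frozen limit. It gives the exact order of the $L^1$ distance to the Wigner and Mar\v{c}enko--Pastur laws throughout this range, and a theta function profile once $\beta$ reaches order $\log N$. It also locates the delta functions of the smoothed density, and shows that the smoothed correction is valid for all continuous test functions precisely when $\beta<2$.
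\end{quote}
}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The eigenvalues of the Gaussian and Laguerre $\beta$ ensembles form a log-gas at temperature $T=2/\beta$. Their density $\rho$ is given to leading order by the Wigner or Mar\v{c}enko--Pastur law $\rho_0$, which we scale to have support $(-1,1)$. The temperature appears only in the corrections. For the Gaussian ensemble and smooth $f$, Johansson \cite{Jo} showed that
\begin{equation}\label{smooth}
\int f\,(\rho-\rho_0)\,dX\to(T-1)\Big(\frac{f(1)+f(-1)}4-\frac1{2\pi}\int_{-1}^1\frac{f(X)}{\sqrt{1-X^2}}\,dX\Big).
\end{equation}

Forrester, Frankel and Garoni \cite{FFG} asked how (\ref{smooth}) arises from the pointwise behaviour of $\rho$. Extending \cite{KB,GFF}, they computed the first corrections in the bulk and at the soft edge for $\beta=1,4$, and observed that the two expansions match. Their bulk formulas hold at fixed $X$ and cannot be integrated up to the edge, so their account of the delta functions is heuristic. Desrosiers and Forrester \cite{DF} found the leading oscillatory terms for even $\beta$. Higher terms at the edge for $\beta=1,2,4$ are given in \cite{Bo,FRS}. For every fixed $\beta$, Nikeghbali \cite{Ni} has recently obtained the constant $(T-1)/4$ in the mean counting function of the limiting edge process.

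A varying $\beta$ has been studied one regime at a time. For $\beta\asymp1/N$ the limit law itself changes \cite{ABG,FM}. Linear statistics for $1/N\ll\beta\ll1$ are treated in \cite{DLP}. For $\beta\gtrsim\log N$ the configurations freeze \cite{AMR}, and for $\beta\to\infty$ at fixed $N$ the density becomes a sum of Gaussians \cite{DE2}.

Our purpose is to give an expansion in which $N$, $\beta$, the Laguerre parameter and the position are all free (Theorem \ref{main}). It has a single small parameter $\eps=(1+T)/\nu$, where $\nu$ is comparable to the number of mean spacings between $X$ and the nearer edge. The constant in the error term depends only on the order of truncation. One consequence is that, with absolute constants,
\begin{equation}\label{L1}
\int|\rho-\rho_0|\,dX\asymp\frac1\beta+\int_1^Nt^{-2/\beta}\,dt\qquad\text{whenever }N\ge C(1+1/\beta).
\end{equation}
We do not expand the density where $\eps\gtrsim1$. This region consists of the edge zones, and it is the whole spectrum when $\beta N$ is bounded.

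Section 2 contains the definitions and the theorem. In Section 3 we introduce a random phase, whose law obeys an exact equation in the position and an exact recurrence in $N$. These are solved asymptotically in Section 4, up to a sequence of amplitudes which is evaluated in Section 5. Section 6 treats the matching with the edge, the estimate (\ref{L1}) and the delta functions.

Several ingredients have precedents. Linear equations for averaged ratios of characteristic polynomials are known \cite{DL,BH}, as are moment bounds derived from loop equations \cite{BMP}. Assiotis \cite{As}, starting from equations of Qu and Valk\'o \cite{QV}, found the leading asymptotics of the ${\rm Sine}_\beta$ pair correlation by decoupling the Fourier modes of a phase and continuing the amplitude from even $\beta$. We use both of these ideas. The vanishing of a diffusion coefficient at the counting angle is also exploited in \cite{Ni}.

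\section{The Gaussian and Laguerre $\beta$ ensembles}

\subsection{Definitions and summary of known results}

Put $a=1/T=\beta/2$. For real $p>N-1$ and $\alpha=p-N$, the Laguerre ensemble has eigenvalue p.d.f.\ proportional to
\begin{equation}\label{pdf}
\prod_{i=1}^N\lambda_i^{a(\alpha+1)-1}e^{-a\lambda_i}\prod_{i<j}|\lambda_i-\lambda_j|^\beta,\qquad\lambda_i>0 .
\end{equation}
We label a point $x$ of the spectrum by $X$, where $x=N+p+2\sqrt{Np}\,X$. The Gaussian ensemble has weight $e^{-a\lambda^2/2}$ and $x=2\sqrt N X$. It is the limit $p\to\infty$ at fixed $N$, and we denote it by $p=\infty$.

Let $\rho(X)$ be the density in the variable $X$, of total mass $N$. With $\gamma=\sqrt{N/p}$ and $|X|<1$, set
\[
\rho_0(X)=\frac{2N}\pi\frac{\sqrt{1-X^2}}{1+\gamma^2+2\gamma X},\qquad
\nu=\frac{N(1-X^2)^{3/2}}{1+\gamma^2+2\gamma X},\qquad\eps=\frac{1+T}\nu .
\]
We take $\rho_0=0$ for $|X|\ge1$. Its mass is $\min(N,p)$. Write $\cN(X)=\int_X^\infty\rho$ and $\cN_0(X)=\int_X^\infty\rho_0$, and define
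\[
A_0=1,\qquad A_k=A_{-k}=\prod_{j=1}^k\frac{\Gamma(1+Tj)}{\Gamma(1-T(j-1))}\quad(k\ge1).
\]
The following two results will be used to identify constants.

\begin{prop}[\cite{DF}, Section 3.1]\label{pDF}
Let $p=\infty$, and fix an even $\beta$ and $X\in(-1,1)$. As $N\to\infty$,
\[
\frac\rho{\rho_0}=1+2\sum_{k\ge1,\ Tk^2\le1}\frac{(-1)^kA_k}{(8\nu)^{Tk^2}}\cos k\big(2\pi\cN_0(X)-(1-T)\arcsin X\big)+O(1/N).
\]
\end{prop}

\begin{prop}[\cite{RRV}, Theorems 1.1 and 1.4]\label{pRRV}
Fix $\beta$, and let $p=\infty$ or $\alpha$ be fixed. Put $X=1+\kappa\xi$ with $\kappa=(1+\gamma)^{4/3}/(2N^{2/3})$. In the variable $\xi$, any fixed number of the largest eigenvalues converge jointly in law to the largest points of the Airy$_\beta$ process. This process is locally finite and depends only on $\beta$.
\end{prop}

\subsection{The uniform expansion}

For large $\beta$ the density has narrow peaks at the zeros of an orthogonal polynomial, so we need a phase which is exact at these zeros. Let $g(x)=x^\alpha e^{-x}$, or $e^{-x^2/2}$ if $p=\infty$, and let $\pi_N$ be the monic orthogonal polynomial for $g$. Define
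\[
y_N(z)=\frac i{\pi g(z)}\int\frac{\pi_N(t)g(t)}{z-t}\,dt\quad(\im z>0),
\]
\[
\Theta=2\arg y_N(x+i0)-\pi,\qquad\Psi=\Theta-T\arcsin X,
\]
using a continuous branch of the argument. Since $\re y_N(x+i0)=\pi_N(x)$, the zeros of $\pi_N$ are the points where $e^{i\Theta}=1$. Lemma \ref{frame} will show that
\begin{equation}\label{Theta}
\Theta=-2\pi\cN_0(X)-\arccos X+c_{N,p}+O(1/\nu),
\end{equation}
where $c_{N,p}$ is defined by equality at $X=0$. Modulo $2\pi$, this constant is $-\pi/2$ for $p=\infty$, by parity. For fixed $\alpha$ it is $-\pi/2+O(1/N)$, by the Plancherel--Rotach formula \cite[Theorem 8.22.8]{Sz}.

\begin{theorem}\label{main}
There are polynomials $P_0=1,P_1,P_2,\dots$ in $k$ and $T$, whose coefficients are bounded continuous functions of $(X,\gamma)$, with the following property. For each integer $M\ge1$ there is a constant $C$, depending only on $M$, such that
\begin{equation}\label{exp}
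\bigg|\rho(X)-\frac{\Theta'(X)}{2\pi}\sum_{k\in\mathbb Z,\ Tk^2\le M}\frac{A_ke^{ik\Psi}}{(8\nu)^{Tk^2}}\sum_{j=0}^{M-1}\frac{P_j}{\nu^j}\bigg|\le C(1+\sqrt\beta)\,\eps^M\rho_0(X)
\end{equation}
for all $N\ge1$, $N-1<p\le\infty$, $\beta>0$ and $|X|<1$ with $\eps\le1/C$. Only monomials $T^ik^n$ with $n\le2i$ occur in $P_j$. At $k=0$, the degree of $P_j$ in $T$ is at most $j$, and $P_1=-T\sqrt{1-X^2}/4$.
\end{theorem}

The factor $1+\sqrt\beta$ is the order of the number of harmonics retained. The proof constructs the $P_j$ recursively. For $M=2$ the result reads
\begin{multline}\label{two}
\rho=\rho_0+\frac{1-T}{2\pi\sqrt{1-X^2}}+2\rho_0\sum_{k\ge1,\ Tk^2\le2}\frac{A_k}{(8\nu)^{Tk^2}}\big(\cos k\Psi+O(1/\nu)\big)\\+O\big((1+\sqrt\beta)\eps^2\rho_0\big).
\end{multline}
For $\beta=1,4$ and fixed $X,\alpha$ this contains Propositions 5--8 of \cite{FFG}, with one correction. The oscillatory term with coefficient $(-1)^N/2\pi N$ in their GSE formula is absent, as it is in \cite{KB}.

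\section{General formulas}

In Sections 3 and 4 we take $p<\infty$ and $N\ge2$, so that $\gamma\le2$. Implied constants may depend on the orders of expansions and derivatives, but not on $N,p,T,x$ or $k$.

\subsection{The phase function}

Put $\sigma=\sqrt{1-X^2}$ and
\[
\omega=\frac{\sqrt{Np}\,\sigma}x,\qquad u_0=\frac{x-\alpha}{2x},\qquad\ell=\sqrt{Np}\,\sigma^2 .
\]
Then $\rho_0\,dX=\omega\,dx/\pi$, $\omega^2=N/x-u_0^2$ and $\nu=\omega\ell$. The distance from $x$ to the nearer edge lies between $\ell$ and $2\ell$. Define $\vartheta_1,\vartheta_2\in(0,\pi)$ by
\[
\cot\vartheta_1=\frac{u_0}\omega=\frac{\gamma+X}\sigma,\qquad\cot\vartheta_2=\frac{1-u_0}\omega=\frac{\gamma^{-1}+X}\sigma .
\]
With $\delta=2\ell\,\partial_x=(1-X^2)\partial_X$, direct calculation gives
\begin{equation}\label{angles}
\begin{gathered}
X+i\sigma=e^{i(\vartheta_1+\vartheta_2)},\qquad\frac\ell x=\sin\vartheta_1\sin\vartheta_2,\qquad\frac\nu N=\sigma\sin^2\vartheta_1,\\
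\frac{\alpha\ell}{x^2\omega}=\sin(\vartheta_1-\vartheta_2),\qquad\delta\log\nu=-3X-\frac{2\ell}x,\\
\delta\vartheta_1=-\sin\vartheta_1\cos\vartheta_2,\qquad\delta\vartheta_2=-\cos\vartheta_1\sin\vartheta_2 .
\end{gathered}
\end{equation}
The function $\nu$ tends to zero at both edges and has one critical point in between. We have $\nu\le N$ everywhere, and $\nu\asymp N$ for $|X|\le3/4$. Since $0\le2\ell/x\le1-X$, also $|\delta\log\nu|\ge1/2$ for $|X|\ge3/4$.

Let $\mathcal S$ be the algebra of functions $f(X,\gamma)$ for which every $\delta^nf$, $n\ge0$, is bounded and continuous on $(-1,1]\times[0,2]$. It contains the trigonometric polynomials in $\vartheta_1,\vartheta_2$. Call a function {\it regular} if it has a uniform asymptotic expansion $\sum_{j\ge0}f_j\nu^{-j}$, $f_j\in\mathcal S$, to which $\delta$ may be applied repeatedly. Let $x_*=N+p$ be the point $X=0$. If $f$ is regular and $j\ge1$, then
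\begin{equation}\label{int}
\nu^j\int_{x_*}^xf\,\nu^{-j}\,\frac{dx}\ell\quad\text{is regular}.
\end{equation}
Indeed, boundedness follows from the lower bound on $|\delta\log\nu|$, continuity at $X=1$ from l'H\^opital's rule, and the derivatives from the first order equation which (\ref{int}) satisfies.

The function $y_N$ satisfies the same differential equation and differential recurrences as $\pi_N$. Hence $\mu=y_N'/y_N$, like $\pi_N'/\pi_N$, obeys
\begin{equation}\label{ric}
x\mu'=-\big(x\mu^2+(\alpha+1-x)\mu+N\big),\qquad\mu_{N+1}=\frac{N+1}{x-(p+1)/(1-\mu_N)} .
\end{equation}
Here and below $\alpha$ is held fixed when $N$ changes. On the real axis write $\mu=u+iv$, so that $d\Theta=2v\,dx$.

\begin{lemma}\label{frame}
The function $\eta=(\mu-u_0)/\omega$ is regular, its coefficients being trigonometric polynomials in $\vartheta_1,\vartheta_2$, and $\eta=i+(X+i\sigma)/(4\nu)+O(\nu^{-2})$.
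\end{lemma}

\begin{proof}
The function $Y=(z^{\alpha+1}e^{-z})^{1/2}y_N$ solves $Y''+(\tilde\omega^2+1/(4z^2))Y=0$, where
\[
\tilde\omega^2=\omega^2+\frac1{2z}=\frac{(z_+-z)(z-z_-)}{4z^2}.
\]
Here $z_-\ge0$, and $[z_-,z_+]$ contains the support. On a vertical line $z=x'+it$ with $|x'-x|\le\ell/2$ we have $|\arg\tilde\omega^2|<\pi$, so $\re\tilde\omega>0$. The line is therefore progressive, and $Y$ is the solution recessive as $t\to+\infty$. The variation along the line of the Liouville--Green error control function is at most a constant times
\[
\int\frac{dt}{|\tilde\omega|(\ell+|t|)^2}\lesssim\frac x{\ell(Np)^{1/4}}\int\frac{dt}{(\ell+|t|)^{3/2}}\lesssim\frac1\nu .
\]
The error bound \cite[Chapter 6, Theorem 11.1]{Ol} gives $Y'/Y=i\tilde\omega-\tilde\omega'/2\tilde\omega+O(\omega/\nu)$. Hence $\eta=i+O(1/\nu)$ on the disc $|z-x|\le\ell/2$, and Cauchy's estimate gives $\delta^n(\eta-i)=O(1/\nu)$. By (\ref{ric}),
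\[
\eta-i=-\frac{\sigma-X\eta+\delta\eta}{2\nu(\eta+i)},
\]
and iteration yields the expansion.
\end{proof}

Thus $2v-2\omega-\partial_x\arcsin X$ is $\omega\nu^{-2}$ times a regular function. By (\ref{int}), the remainder in (\ref{Theta}) is $\nu^{-1}$ times a regular function.

\subsection{A random phase}

Let $G_s$ denote a gamma variable of shape $as$ and rate $a$, so of mean $s$. Take copies $G^{(i)}$ of $G_1$, independent of each other and of the eigenvalues. Define $m=m_N$ and the angle $\theta$ by
\[
m(z)=\sum_{i=1}^N\frac{G^{(i)}}{z-\lambda_i},\qquad m(x)=u+v\cot\frac\theta2 .
\]
We will need the vector fields
\[
Z_1=-m\partial_m=\Big(\frac uv(1-\cos\theta)+\sin\theta\Big)\partial_\theta,\quad
Z_2=(1-m)\partial_m=\Big(\frac{u-1}v(1-\cos\theta)+\sin\theta\Big)\partial_\theta ,
\]
and we use $\Theta$ as a coordinate in place of $x$.

\begin{prop}\label{evol}
For smooth $F(\Theta,\theta)$, $2\pi$-periodic in $\theta$,
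\[
\frac d{d\Theta}\E F=\E(\partial_\Theta+\partial_\theta+T\cQ)F,\qquad\cQ=\frac{Z_1Z_2}{2xv}.
\]
\end{prop}

\begin{proof}
Let $\im z>0$, $t\in i\mathbb R_+$, $w=z+t$ and $S(w)=\sum(w-\lambda_i)^{-1}$. Averaging $e^{-atm(z)}$ over the $G^{(i)}$ gives $\Pi=\prod((z-\lambda_i)/(w-\lambda_i))^a$. Multiply (\ref{pdf}) by $\Pi\lambda_i/(w-\lambda_i)$, apply $\partial/\partial\lambda_i$, sum over $i$ and integrate. There are no boundary terms, so
\[
\E\,\Pi\Big[w\big(aS(w)^2-S'(w)\big)+(a\alpha-1-aw)S(w)+aN+a\frac{wS(w)-zS(z)}{w-z}\Big]=0 .
\]
For $h(z,t)=\E\Pi$ this says that
\[
zh_z=t\big[T(z+t)h_{tt}-(\alpha+1-T-z-t)h_t+aNh\big].
\]
Equivalently, for $f(m)=e^{-atm}$,
\begin{equation}\label{gen}
z\frac d{dz}\E f=\E\big[-(zm^2+(\alpha+1-z)m+N)f'+Tm((m-1)f')'\big].
\end{equation}
Integration over $t$ extends (\ref{gen}) to $f=(m-i)^{-j}$, $j\ge1$. For these $f$ the bracket is bounded on $\im m\le0$. We may therefore integrate in $\re z$ and let $\im z\to0$. The functions $(m\pm i)^{-j}$, $j\ge0$, span a dense subspace of $C^2$ on the projective line, on which the operator in (\ref{gen}) has smooth coefficients. So (\ref{gen}) holds for real $z>0$ and all smooth $f$ on the projective line.

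Finally, $e^{i\theta}=(m-\bar\mu)/(m-\mu)$. Since $\mu$ and $\bar\mu$ solve the Riccati equation (\ref{ric}), the flow of that equation is $d\theta/dx=2v$.
\end{proof}

By (\ref{angles}), $1/(x\omega)=\sin\vartheta_1\sin\vartheta_2/\nu$. By Lemma \ref{frame}, the fields $\sin\vartheta_j\,Z_j$ have regular coefficients, and hence so does $\nu\cQ$. The coefficient of $e^{ik\theta}$ in $\cQ e^{ik\theta}$ is
\begin{equation}\label{diag}
-\frac1{4xv}\Big(k^2\Big(1+\frac{3u(u-1)}{v^2}\Big)+\frac{ik}v\Big)=-\partial_\Theta\big(k^2\log\nu+ik\arcsin X\big)+\frac{f_1k+f_2k^2}{\nu^2},
\end{equation}
with $f_1,f_2$ regular.

For the dependence on $N$ we use the model of \cite{DE}. Let $B$ be lower bidiagonal with independent entries, whose squares are $G_p,\dots,G_{\alpha+1}$ on the diagonal and $G_{N-1},\dots,G_1$ below it. Then $BB^t$ has eigenvalue p.d.f.\ (\ref{pdf}). Its spectral weights at the first basis vector are independent of the eigenvalues and are Dirichlet distributed with all parameters $a$. So $m_N$ has the law of $G_N(x-BB^t)^{-1}_{11}$, and the Schur complement formula gives
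\begin{equation}\label{rec}
m_{N+1}\overset{d}=\frac{G_{N+1}}{x-G_{p+1}/(1-m_N)},\qquad m_0=0,
\end{equation}
with independent variables on the right.

\subsection{The density as a flux, and its derivatives}

Let $r=\rho(X)/\Theta'(X)$ be the density in the variable $\Theta$.

\begin{lemma}\label{flux}
Let $\Phi(\Theta,\theta)$ be smooth for $0\le\theta<2\pi$, compactly supported in $\Theta$, and zero for $\theta\ge\pi$. Then
\[
\int\E(\partial_\Theta+\partial_\theta+T\cQ)\Phi\,d\Theta=-\int\Phi(\Theta,0)\,r\,d\Theta .
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{evol} to $\Phi\,h(\theta/t)$, where $h$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. Integrate in $\Theta$ and let $t\to0$. Since $Z_1,Z_2$ vanish at $\theta=0$, the terms in which they act on $h$ are bounded and tend to zero. There remains $\E\int\Phi\,t^{-1}h'(\theta/t)\,d\Theta$.

Just to the right of $\lambda_i$ we have $\theta\sim(\Theta-\Theta(\lambda_i))/G^{(i)}$. So the integral tends to $\sum G^{(i)}\Phi(\Theta(\lambda_i),0)$. It is dominated by a constant times $\sum G^{(i)}$, because of Boole's identity $|\{x:m(x)>s\}|=s^{-1}\sum G^{(i)}$. Now take expectations.
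\end{proof}

From here on put $b=\sqrt{1+a}$.

\begin{lemma}\label{reg}
If $\eps$ is small and $n\ge1$, then $|\partial_\Theta^nr|\lesssim\eps^{-1}b^{n+1}$. The number of eigenvalues in $I=[x-\ell/2,x+\ell/2]$ has $L^n$ norm $O(\nu)$.
\end{lemma}

\begin{proof}
Let $w=x+i\ell$, $S=S(w)$, $Y=-\im S=\sum\ell/|w-\lambda_i|^2$ and $Y_*=|S-u_0(w)|+\omega$. By (\ref{angles}), $|\im u_0(w)|\lesssim\omega$ and $|u_0(w)/w|\lesssim\omega/\ell$. Hence $Y\lesssim Y_*$ and $|S'|+|S/w|\lesssim Y_*/\ell$.

Let $\chi(\lambda)$ be the real part, or minus the imaginary part, of
\begin{equation}\label{field}
\frac{\ell\lambda}{w(w-\lambda)}=\frac\ell{w-\lambda}-\frac\ell w .
\end{equation}
For small $t$, the map $\lambda\mapsto\lambda+t\chi(\lambda)$ is a diffeomorphism of $(0,\infty)$. This substitution, Jacobian included, multiplies (\ref{pdf}) by a factor $\exp\sum_{j\ge1}t^j\cL_j$ of mean one. The divided differences of $\chi$ are at most $\ell/(|w-\lambda||w-\lambda'|)$, and $|\chi/\lambda|\le\ell/(x|w-\lambda|)$. So for $j\ge2$,
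\[
|\cL_j|\lesssim\ell^{2-j}\Big(aY^2+\frac Y\ell+(a|\alpha|+a+1)\frac{\ell Y}{x^2}\Big)\lesssim a\ell^{2-j}Y_*^2\lesssim(\sqrt a\,Y_*)^j .
\]
Here we used $|\alpha|\ell\le x^2\omega$, $(1+a)/\ell=a\eps\omega$ and $1/\ell\le\sqrt a\,\omega$.

The $n$th Taylor coefficient of the exponential has mean zero. For even $n$, H\"older's inequality then gives $\|\cL_1\|_n\lesssim\sqrt a\,\|Y_*\|_n$. As $\cL_1$ is linear in $\chi$, this also holds for the complex field (\ref{field}), for which
\[
T\cL_1/\ell=(S-u_0(w))^2+\omega(w)^2+(1-T)(S'+S/w).
\]
Since $|\omega(w)|\lesssim\omega$, we get $Y_*^2\lesssim\omega^2+\omega Y_*+T|\cL_1|/\ell$. Using $\sqrt T/\ell\le\omega$, it follows that $\|Y_*\|_n\lesssim\omega$. The number of eigenvalues in $I$ is at most $2\ell Y$, which proves the second assertion.

Now take for $\chi$ minus the imaginary part, so that $\chi\ge3/10$ on $I$. Let $\hat\rho$ be the density in $x$. For $f$ supported in $I$,
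\[
\int f(y)\,\hat\rho(y+t\chi(y))(1+t\chi'(y))\,dy=\E\sum_if(\lambda_i)\exp\sum_jt^j\cL_j .
\]
Comparing coefficients of $t^n$ shows that the distribution $(\chi^n\hat\rho^{(n-1)})'$ has total variation $O(\nu(\sqrt a\,\omega)^n)$ on $I$. As $|\chi^{(j)}|\lesssim\ell^{-j}$, induction gives $\int_I|\hat\rho^{(n)}|\lesssim\nu(\sqrt a\,\omega)^n$ for all $n$. Hence $|\hat\rho^{(n)}(x)|\lesssim\nu(\sqrt a\,\omega)^{n+1}$. For $r=\hat\rho/2v$ this yields $|\partial_\Theta^nr|\lesssim\nu a^{(n+1)/2}\le\eps^{-1}b^{n+1}$.
\end{proof}

\section{Asymptotic expansions in the bulk}

\subsection{Dependence on the position}

Let $c_k=\E e^{ik\theta}$, so that $|c_k|\le1$. Proposition \ref{evol} reads $\partial_\Theta c=(iD+Q)c$. Here $D={\rm diag}(k)$, and $Q_{kl}$ is the coefficient of $e^{il\theta}$ in $T\cQ e^{ik\theta}$.

Call a polynomial in $k,T$ {\it admissible} if its monomials $T^ik^n$ have $n\le2i$. Say that a banded matrix has {\it order $j$} if, along each diagonal, the entry in column $k$ is $\nu^{-j}$ times an admissible polynomial with regular coefficients and degree at most $j$ in $T$. Such an entry is $O(\eps_k^j)$, where
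\[
\eps_k=(1+T+Tk^2)/\nu .
\]
Orders add under multiplication. The derivative $\partial_\Theta$ raises the order by one, and the commutator with $D$ preserves it. The matrix $Q$ has order one.

We solve $\partial_\Theta U=(iD+Q)U-U\Lambda$ by formal series $U=\sum_{j\ge0}U^{(j)}$ and $\Lambda=iD+\sum_{j\ge1}\Lambda^{(j)}$, with $U^{(0)}=I$. For $j\ge1$ we require $\Lambda^{(j)}$ to be diagonal and $U^{(j)}$ to have zero diagonal. The equation
\[
i[D,U^{(j)}]-\Lambda^{(j)}=\partial_\Theta U^{(j-1)}-QU^{(j-1)}+\sum_{0<n<j}U^{(j-n)}\Lambda^{(n)}
\]
determines both, and shows that they have order $j$. In particular $\Lambda^{(1)}={\rm diag}\,Q$. Row $0$ of $Q$ vanishes, and so the same holds for $U^{(j)}$ and $\Lambda^{(j)}$.

Fix $K\ge1$, put $H=8K$, and let $J$ be large in terms of $K$. Truncate $U$, $\Lambda$ and the formal inverse $V=U^{-1}$ at order $J$, and put $d=Vc$. As $D$ enters the formal identities only through commutators, the truncation errors are finite sums of matrices of order greater than $J$. Therefore $d_0=1$, and for small $\eps_k$,
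\begin{equation}\label{dk}
|d_k|\lesssim1,\qquad c_k=(Ud)_k+O(\eps_k^J),\qquad\partial_\Theta d_k=\Lambda_kd_k+O(\eps_k^J).
\end{equation}
By (\ref{diag}),
\begin{equation}\label{Lam}
\Lambda_k=\partial_\Theta(ik\Psi-Tk^2\log\nu)+O(\eps_k^2).
\end{equation}

For $0<Tk^2\le H$, write the solution of $\partial_\Theta E_k=\Lambda_kE_k$ as
\[
E_k=(8\nu)^{-Tk^2}e^{ik\Psi+h_k},\qquad h_k(x_*)=0 .
\]
By (\ref{int}), $h_k$ has an expansion in positive powers of $1/\nu$, whose terms are admissible polynomials with coefficients in $\mathcal S$. Define $B_k(N)=d_k(x_*)/E_k(x_*)$.

\begin{prop}\label{modes}
Let $\eps$ be small.

{\rm(a)} If $0<Tk^2\le H$, then $d_k=B_k(N)E_k+O(\eps^K)$.

{\rm(b)} If $Tk^2>H$ and $|k|\le b\eps^{-1/5}$, then $d_k=O(\eps^K)$.
\end{prop}

\begin{proof}
(a) Here $\eps_k\asymp1/\nu$. By variation of constants, the error is at most a constant times
\[
\nu^{-Tk^2}\Big|\int_{x_*}^x\nu^{Tk^2-J}\,d\Theta\Big|\lesssim\nu^{1-J}.
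\]

(b) Here $\eps_k\asymp Tk^2/\nu$ and $\eps_k\lesssim\eps^{3/5}$. There are three cases.

Suppose first that $|X|\ge3/4$. Choose $x_1$ between $x$ and the nearer edge with $\eps_k(x_1)=\eps_k(x)^{1/2}$, and integrate (\ref{dk}) from $x_1$ to $x$. By (\ref{Lam}), the equation is damped in this direction at a rate at least $\frac12Tk^2|\partial_\Theta\log\nu|\asymp\eps_k$. Therefore
\[
|d_k(x)|\lesssim\big(\nu(x_1)/\nu(x)\big)^{Tk^2/2}+\eps_k(x_1)^{J-1}\lesssim\eps^{H/8}+\eps^{(J-1)/4}.
\]

Next let $|X|\le3/4$ and $Tk^2\le\eps^{-1/4}$. Start from whichever of the points $X=\pm3/4$ lies on the same side of the maximum of $\nu$ as $x$. Along the way $\nu$ increases, and $\Theta$ changes by $O(N)$. Since $N\lesssim\eps^{-5/4}$ and $\eps_k\lesssim\eps^{3/4}$, we have $N\eps_k^2\lesssim1$. So the propagator is bounded, and the source contributes $O(N\eps_k^J)$.

Finally let $|X|\le3/4$ and $Tk^2>\eps^{-1/4}$. The variable $xm(x)$ depends only on the $G^{(i)}$ and on $y_i=\lambda_i/x$. The p.d.f.\ of the $y_i$ depends on $x$ only through the factor $x^{aNp}e^{-ax\sum y_i}$, and $a\sum\lambda_i$ is a standard gamma variable of shape $aNp\ge1$. Thus $(x\partial_x)^n$ applied to this p.d.f.\ has $L^1$ norm $O((aNp)^{n/2})$. Moreover $x\partial_x=2xv\,\partial_\Theta$ with $xv\asymp\sqrt{Np}$. At fixed $xm$, the $\Theta$-derivatives of $\theta$ are $O(1/N)$, and each further derivative gains a factor $1/N$. It follows that
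\[
|\partial_\Theta^nd_k|\lesssim(\sqrt a+|k|/N)^n .
\]
On the other hand, by (\ref{dk}), the $n$th difference of $d_k$ with step $\pi/|k|$ equals $(-2)^n(1+O(\eps_k))d_k+O(\eps_k^J)$. Comparing the two gives
\[
|d_k|\lesssim\big((Tk^2)^{-1/2}+1/N\big)^n+\eps_k^J,
\]
and we take $n=8K$.
\end{proof}

\subsection{Dependence on the matrix size}

\begin{prop}\label{size}
Let $0<Tk^2\le H$. As $N\to\infty$ at fixed $\alpha$ and $T$, $B_k(N)$ has a limit $\hat A_k(T,\alpha)$, which does not depend on $J$. Uniformly in all parameters, $|\hat A_k|\lesssim1$ and
\[
B_k(N)=\hat A_k\Big(1+\sum_{0<j<K}\frac{q_j}{N^j}\Big)+O(N^{-K}),
\]
where the $q_j$ are admissible polynomials with coefficients continuous in $\gamma\in[0,2]$.
\end{prop}

\begin{proof}
We work on a bounded $\Theta$-interval about $x_*=N+p$. Put $t_1=\log(G_{N+1}/(N+1))$ and $t_2=\log(G_{p+1}/(p+1))$. By (\ref{rec}),
\begin{equation}\label{step}
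\E F(m_{N+1})=\E(\cG_2\Omega\cG_1F)(m_N),\qquad\cG_1=\E e^{-t_1Z_1},\quad\cG_2=\E e^{t_2Z_2},
\end{equation}
where $\Omega$ is composition with the M\"obius map in (\ref{ric}). This map sends $\mu_N$ to $\mu_{N+1}$, so it is a rotation of $\theta$. The angle is $\Theta_{N+1}-\Theta_N$, because $m=\pi_N'/\pi_N$ corresponds to $\theta=\Theta_N$.

Near $x_*$ the fields $Z_1$ and $\gamma Z_2$ have bounded coefficients. The $n$th absolute moments of $t_1$ and $t_2/\gamma$ are $O((T/N)^{n/2})$. By Stirling's series, their $n$th moments have expansions in terms $T^iN^{-j}$ with $j\ge i\ge n/2$, with coefficients polynomial in $\gamma$. So Taylor's formula expands $\cG_1,\cG_2$ in matrices of increasing order, beginning with
\[
\cG_1=1+\frac T{2N}(Z_1^2+Z_1)+\cdots,\qquad\cG_2=1+\frac T{2p}(Z_2^2-Z_2)+\cdots .
\]
Passing from $c$ to $d$, we obtain a relation with boundedly many terms,
\begin{equation}\label{rel}
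e^{-ik\Theta_{N+1}}d_k^{N+1}=\sum_nW_{k,k+n}\,e^{in\Theta_N}\big(e^{-i(k+n)\Theta_N}d_{k+n}^N\big)+O(N^{-J}).
\end{equation}
The entries of $W$ have expansions in $1/N$ whose terms are admissible polynomials, smooth in $(X,\gamma)$ near $X=0$. At $x_*$ we have $\cot\vartheta_1=\gamma$ and $\cot\vartheta_2=1/\gamma$. As $U^{(1)}$ has zero diagonal, this gives
\begin{equation}\label{W}
W_{kk}(x_*)=1-Tk^2\Big(\frac1N+\frac1p\Big)+\frac{ikT}{\sqrt{Np}}+O(N^{-2}).
\end{equation}

By (\ref{dk}), the left side of (\ref{rel}) and each bracket on the right is, up to $O(N^{-J})$, a polynomial in $\Theta_N-\Theta_N(x_*)$ of bounded degree and with bounded coefficients. So is each entry of $W$. The functions $t^je^{int}$ are linearly independent. Hence (\ref{rel}) remains true when the terms $n\ne0$ are deleted.

Evaluate the result at $x_*$, which is at $\Theta$-distance $O(1)$ from the corresponding point for $N+1$. This gives
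\begin{equation}\label{Brec}
B_k(N+1)=R_k(N)B_k(N)+O(N^{H-J}),\qquad R_k=W_{kk}\frac{e^{-ik\Theta_N}E_k^N}{e^{-ik\Theta_{N+1}}E_k^{N+1}}\bigg|_{x_*}.
\end{equation}
At fixed $x=x_*$ we have $(\partial_N+\partial_p)\log\nu=1/N+1/p$ and $(\partial_N+\partial_p)X=-1/\sqrt{Np}$. So the quotient cancels the first order term in (\ref{W}), and $R_k\sim1+\sum_{j\ge2}r_jN^{-j}$ with $r_j$ admissible and smooth in $\gamma$.

Start (\ref{Brec}) from a fixed large $N$, where $B_k$ is bounded. This shows that $B_k(N)$ is uniformly bounded, that it converges, and that
\[
B_k(N)=\hat A_k\prod_{n\ge N}R_k(n)^{-1}+O(N^{H+1-J}).
\]
At size $n=Nt$ the parameter $\gamma^2$ is replaced by $\gamma_n^2=\gamma^2t/(1+\gamma^2(t-1))$, and $n\partial_n\gamma_n=\gamma_n(1-\gamma_n^2)/2$. The Euler--Maclaurin formula therefore expands the product in the stated form, uniformly in $\gamma$. Increasing $J$ changes $B_k(N)$ by $O(N^{H-J})$, and so does not affect the limit.
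\end{proof}

\subsection{Expansion of the density}

\begin{prop}\label{hat}
For $p<\infty$, Theorem \ref{main} holds with $\hat A_k(T,\alpha)$ in place of $A_k$ for $k\ne0$. The coefficients of the $P_j$ lie in $\mathcal S$.
\end{prop}

\begin{proof}
Take $K=M+1$. Put $\tilde d_0=1$, $\tilde d_k=B_k(N)E_k$ for $0<Tk^2\le H$, and $\tilde d_k=0$ otherwise. Let $\tilde c=U\tilde d$ and $\tilde r=\sum_k\tilde c_k/2\pi$. The vector $\tilde c$ is bounded and supported on $|k|\lesssim b$. It satisfies the equation for $c$ up to $O(\eps^J)$, and $|\partial_\Theta^n\tilde r|\lesssim b^{n+1}$. By Proposition \ref{modes},
\begin{equation}\label{low}
c_k-\tilde c_k=O(\eps^K)\qquad\text{for }|k|\le\tfrac12b\eps^{-1/5}.
\end{equation}

We show that $r-\tilde r=O(b\eps^M)$ at a given point $\Theta_1$. Let $n=10M+11$, $L=b\eps^{-1/10}$, $t=L(\Theta-\Theta_1)$ and $s=L\theta$. Choose a smooth $\phi_0(t)$, supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,n-1$. By Lemma \ref{reg} and Taylor's formula,
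\begin{equation}\label{moll}
(r-\tilde r)(\Theta_1)=\int L\phi_0(t)(r-\tilde r)\,d\Theta+O(b\eps^{n/10-1}).
\end{equation}

In the new variables,
\[
\partial_\Theta+\partial_\theta+T\cQ=L\big(\partial_t+\partial_s+f_2s^2\partial_s^2+f_1s\partial_s\big),
\]
where $f_1,f_2$ and all their derivatives are bounded. Let $\psi$ be smooth, equal to one near $0$, and zero for $s\ge1$. Put $\Phi=L\psi(s)\sum_{j=0}^n\phi_j(t)s^j$. Only $\partial_s$ lowers the order of vanishing at $s=0$. We can therefore choose $\phi_1,\dots,\phi_n$ successively, supported in $[-1,1]$ and with bounded derivatives, so that $\Xi=(\partial_\Theta+\partial_\theta+T\cQ)\Phi$ vanishes to order $n$ at $s=0$. After $n$ integrations by parts, the Fourier coefficients of $\Xi$ in $\theta$ satisfy
\[
\int|\Xi_k|\,d\Theta\lesssim(1+|k|/L)^{-n}.
\]

Lemma \ref{flux} gives $\int L\phi_0r\,d\Theta=-\sum_k\int\Xi_kc_k\,d\Theta$. The same identity holds for $\tilde r$ and $\tilde c$ up to $O(\eps^J)$. To see this, integrate by parts against the smooth function $\sum\tilde c_ke^{-ik\theta}/2\pi$, noting that $\cQ$ leaves no boundary term at $\theta=0$. Subtract the two identities. Use (\ref{low}) in its range, and $|c_k|\le1$, $\tilde c_k=0$ outside it. The integral in (\ref{moll}) is then $O(L\eps^K+L\eps^{(n-1)/10})=O(b\eps^M)$.

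It remains to expand $2\pi\tilde r=\sum_k\tilde d_k\sum_lU_{lk}$. Multiply the series for $\sum_lU_{lk}$, for $e^{h_k}$ and for $B_k(N)$, using $\nu/N\in\mathcal S$. This defines the $P_j$. Truncating at $j=M$, and dropping the terms with $Tk^2>M$, costs $O(\eps^M)$ for each of $O(b)$ values of $k$.

At $k=0$ only $\sum_lU_{l0}$ contributes, which gives the bound on the degree. Write $\cQ=F_2\partial_\theta^2+F_1\partial_\theta$. Since $F_2'(0)=F_1(0)=0$, the first order term is
\[
\sum_{l\ne0}\frac{iQ_{l0}}l=\frac T{2\pi}\int_0^{2\pi}F_1\,d\theta=-\frac T{4xv^2}=-\frac{T\sigma}{4\nu}+O(T\nu^{-2}).\qedhere
\]
\end{proof}

\section{Evaluation of the amplitudes}

Theorem \ref{main} will follow once we pass to $p=\infty$ and show that $\hat A_k=A_k$. By construction $\hat A_{-k}$ is the conjugate of $\hat A_k$, so we take $k\ge1$.

\subsection{The Gaussian limit and even $\beta$}

A single harmonic can be isolated as follows. Let $Tk^2\le M$. Let $f\ge0$ be a fixed smooth bump function, rescaled to the interval $I$ of Lemma \ref{reg}. Insert Proposition \ref{hat} in the integral below, and integrate by parts repeatedly in every term except the $k$th. This gives
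\begin{equation}\label{extract}
\int fe^{-ik\Psi}(\rho-\rho_0)\,dX=\frac{\hat A_k}{2\pi}\int f\,(8\nu)^{-Tk^2}\big(1+O(1/\nu)\big)\,d\Theta+O(b\nu^{1-M}).
\end{equation}
The formula still holds if the remainder in (\ref{Theta}) is dropped from $\Psi$ on the left.

Fix $\beta$ and $\alpha$, centre $I$ at a fixed large negative $\xi$, and let $N\to\infty$. Then $\nu\to|\xi|^{3/2}$. The modified phase tends, modulo $2\pi$, to $-\frac43|\xi|^{3/2}-(1+T)\pi/2$. By Proposition \ref{pRRV} and the moment bound in Lemma \ref{reg}, the left side of (\ref{extract}) has a limit independent of $\alpha$. Taking $M>Tk^2$ and then $\xi\to-\infty$, we conclude that $\hat A_k$ does not depend on $\alpha$.

Now let $p\to\infty$ with $N,T,X$ fixed. By dominated convergence, $\rho$, $e^{i\Theta}$ and $\Theta'(X)$ tend to their Gaussian counterparts. The $P_j$ are continuous at $\gamma=0$, and $C$ does not depend on $p$. So Proposition \ref{hat} holds for $p=\infty$, with the same $\hat A_k$.

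Let $a$ be an integer, and compare with Proposition \ref{pDF}. Suppose $k$ is the least index with $k^2<a$ and $\hat A_k\ne A_k$. Multiplying the difference of the two expansions by $N^{Tk^2}$ shows that $\re((\hat A_k-A_k)e^{ik\Psi})\to0$ for each fixed $X$. By (\ref{Theta}) this is impossible when $\cN_0(X)/N$ is irrational. Therefore
\begin{equation}\label{even}
\hat A_k=A_k\qquad\text{for all integers }a>k^2 .
\end{equation}

\subsection{General $\beta$}

\begin{prop}\label{hol}
Fix $k$ and $0<a_0\le1$. Then $\hat A_k$ extends holomorphically to $\re a>a_0$, and is $O(|a|^C)$ there.
\end{prop}

\begin{proof}
Take $\alpha=1/a_0$, and let constants depend on $k$ and $a_0$. Define $\E$ through (\ref{rec}), with gamma densities of complex parameter $a$. The $c_l$ are holomorphic in $a$, so their differential equations persist by analytic continuation. What we need is a substitute for the bound $|c_l|\le1$.

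By Stirling's formula, each complex gamma density is bounded in modulus by $C|a|^{1/2}$ times the density with parameter $\re a$. A product of $2N$ such factors is too large. We use instead the characteristic function of $\log(G_s/s)$,
\[
\varphi(t)=\frac{\Gamma(z+it)}{\Gamma(z)z^{it}},\qquad z=as .
\]
For $\re z\ge1$ we have $\log\Gamma(z)=(z-\frac12)\log(z-\frac12)-z+{\rm const}+O(1/\re z)$. Thus $\log|\varphi(t)|=h(t)+O(1/\re z)$, where
\[
h(0)=0,\qquad h'(t)=\arg z-\arg(z-\tfrac12+it).
\]
The function $h$ is concave, with its maximum at $t_0=-\im z/(2\re z)$. Since $|h'(0)|\lesssim|\im z|/|z|^2$, we get $h\le|t_0h'(0)|\lesssim1/\re z$. Therefore
\begin{equation}\label{mult}
\sup_{t\in\mathbb R}|\varphi(t)|\le e^{C/s}\qquad(s\ge1/a_0).
\end{equation}

For a function on the projective line, write $F=\sum F_ne^{in\phi}$ with $m=\cot(\phi/2)$. Put $[F]^2=\sum|n||F_n|^2$ and $\|F\|=|F_0|+[F]$. The seminorm $[F]$ is invariant under real M\"obius maps. For a M\"obius vector field $Z$ with bounded coefficients, $|(ZF)_0|\lesssim[F]$. So a map which moves $i$ by hyperbolic distance $d$ changes $F_0$ by $O(d\,[F])$.

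It follows that each operator $\cG_j$ in (\ref{step}) changes $F_0$ by $O(|a|^{1/2}[F])$. By the spectral theorem for the unitary group $e^{tZ_j}$, it multiplies $[F]$ by at most $\sup|\varphi|$. This is bounded by (\ref{mult}), or by $C|a|^{1/2}$ for the finitely many $s<1/a_0$. For $x=O(N)$, each $\Omega$ preserves $[F]$ and changes $F_0$ by $O([F]\log N)$.

Iterate (\ref{step}) down to $m_0=0$. The last average is over $G_{1+\alpha}$, whose density at $t$ is $O(|a|/(1+t^2))$. It is thus a functional of norm $O(|a|)$. Altogether,
\begin{equation}\label{poly}
|\E F(m_N)|\lesssim|a|^CN^C\|F\| .
\end{equation}

Now repeat the derivation of (\ref{Brec}). The coefficients are the same polynomials in $T$, and $|T|\le1/a_0$. By the bound on the densities, the $n$th Taylor remainder of $\cG_je^{il\theta}$ has norm $O(|a|^{1/2}N^{-n/2})$. By (\ref{poly}) we obtain
\[
B_k(N+1)=(1+O(N^{-2}))B_k(N)+O(|a|^CN^{C-J}),
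\]
with the exponent $C$ independent of $J$. For large $J$, the holomorphic functions $B_k(N)$ therefore converge locally uniformly, and are $O(|a|^C)$.
\end{proof}

The function $A_k$ is holomorphic and bounded for $\re a>a_0$. So $(\hat A_k-A_k)/(1+a)^C$ is bounded in this half plane, and by (\ref{even}) it vanishes at all large integers. These zeros violate the Blaschke condition unless the function is identically zero. Since $a_0$ is arbitrary, Theorem \ref{main} is proved.

\section{Consequences}

\subsection{Matching with the soft edge}

The bulk expansion remains valid, with its remainder, in the scaling region of the edge. Hence the matching conjectured in \cite{GFF,FFG} holds for the limiting edge density, to all orders in $\xi$ and for every $\beta$. We do not address the corrections in powers of $N^{-1/3}$ at fixed $\xi$.

\begin{prop}
In the setting of Proposition \ref{pRRV}, $\kappa\rho(1+\kappa\xi)$ tends to the Airy$_\beta$ density $\rho^{\rm soft}(\xi)$ for all sufficiently negative $\xi$. The expansion of $\rho^{\rm soft}$ as $\xi\to-\infty$ is the termwise limit of (\ref{exp}). It has the form
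\[
\rho^{\rm soft}(\xi)\sim\frac{\sqrt{|\xi|}}\pi\sum_{k\in\mathbb Z}\frac{A_k\,e^{-ik(4|\xi|^{3/2}/3+(1+T)\pi/2)}}{(8|\xi|^{3/2})^{Tk^2}}\Big(1+\sum_{j\ge1}\frac{p_{j,k}}{|\xi|^{3j/2}}\Big).
\]
\end{prop}

\begin{proof}
Lemma \ref{reg} gives uniform integrability and equicontinuity, so the densities converge pointwise. Expand $\Theta$ and $\Theta'$ in (\ref{exp}) by Lemma \ref{frame}, and let $N\to\infty$. Then $\nu\to|\xi|^{3/2}$, and functions in $\mathcal S$ tend to their values at $X=1$. The scaled remainder is $O(|\xi|^{(1-3M)/2})$, uniformly in $N$.
\end{proof}

\subsection{Freezing and the distance to the limit law}

Let $T\le1/4$, and suppose that $\tau=T\log8\nu$ is bounded. Then $A_k=1+O(Tk^2)$ for $Tk^2\le2$. Summing the errors in (\ref{two}) gives
\begin{equation}\label{theta}
\frac\rho{\rho_0}=\sum_{k\in\mathbb Z}e^{-\tau k^2+ik\Psi}+O\Big(\frac{\tau^{-1/2}}{\log\nu}\Big).
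\end{equation}
The peaks of this theta function have height of order $\tau^{-1/2}$. So (\ref{theta}) describes the profile for all $\beta\gtrsim\log\nu$, however large $\beta$ is.

\begin{prop}\label{tv}
The estimate (\ref{L1}) holds with absolute constants, for all $N-1<p\le\infty$. In particular, if $N\to\infty$ and $\beta N\to\infty$, then $N^{-1}\int|\rho-\rho_0|\to0$ if and only if $\beta=o(\log N)$. For fixed $\beta$, the integral has order $1$, $\log N$ or $N^{1-2/\beta}$ according as $\beta<2$, $\beta=2$ or $\beta>2$.
\end{prop}

\begin{proof}
Consider the upper bound. If $T\log N\le1$, the trivial bound $2N$ suffices. Otherwise $b\lesssim\sqrt{\log N}$. Integrate (\ref{two}) over the region $\eps\le1/C$, noting that $\rho_0\,dX\asymp|d\nu|$ for $|X|\ge3/4$. The non-oscillatory correction contributes $O(1+T)$. The remainder contributes $O(b(1+T))$, which is $O(T)$ for $T\ge1/2$ and $O(N^{1-T})$ for $T<1/2$. For the harmonics we use
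\[
\sum_{k\ge1}\nu^{-Tk^2}\lesssim\nu^{-T}\big(1+(T\log\nu)^{-1/2}\big).
\]
Its integral is $O(\int_1^Nt^{-T}dt)$; when $T<1/2$, split the range at $\nu=\sqrt N$. Outside the region, $\rho_0$ has mass $O(1+T)$. The total masses of $\rho$ and $\rho_0$ differ by at most one, so the mass of $\rho$ there obeys the required bound as well.

For the lower bound there are four ranges.

If $T\ge3$, the second term of (\ref{two}) dominates the remainder on $|X|\le1/2$, and contributes order $T$.

If $1/2\le T\le3$, use (\ref{extract}) with $k=1$, $M=5$ and $A_1=\Gamma(1+T)$. Each interval $I$ with $\nu\ge C$ contributes at least a constant times $\nu^{1-T}$, and we sum over disjoint intervals.

If $1/\log N\le T\le1/2$, the single interval centred at $X=0$ contributes order $N^{1-T}$.

If $T\log N\le1$, use (\ref{theta}) on $|X|\le1/2$. The theta function exceeds $1+c\tau^{-1/2}$ whenever $\Psi$ is within $c\sqrt\tau$ of $2\pi\mathbb Z$, for a small $c>0$. Each period thus contributes order one, and the number of periods is of order $N$.
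\end{proof}

\subsection{Microscopic origin of the delta functions}

\begin{prop}\label{delta}
Fix $\beta$, and let $p=\infty$ or $\alpha$ be fixed. Then $\cN-\cN_0$ is bounded uniformly in $N$ and $X$. Along any sequence with $\nu\to\infty$,
\[
\cN(X)-\cN_0(X)-\frac{T-1}{2\pi}\arcsin X\to0 .
\]
\end{prop}

\begin{proof}
Integrate (\ref{two}) from $0$ to $X$, integrating the harmonics by parts. The displayed expression then equals $K_N+O(\nu^{-1}+\nu^{-T})$, where $K_N=\cN(0)-\cN_0(0)$. Both counting functions are monotone, so $|\cN-\cN_0|\le|K_N|+O(1)$ everywhere. In the Gaussian case $K_N=0$ by symmetry.

In the Laguerre case both densities have first moment $Np$ in the variable $x$. Hence $\int(\cN-\cN_0)\,dX=0$ over the range $x>0$, whose lower end tends to $X=-1$. The largest eigenvalue is at most four times the largest squared entry of $B$. So gamma tail bounds give $\int_{1+t}^\infty\cN\,dX\to0$ for each $t>0$. Therefore
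\[
2K_N=O\big((t+o(1))(|K_N|+1)\big),
\]
and $K_N\to0$.
\end{proof}

Thus any window about the soft edge whose width in $X$ lies strictly between the orders $N^{-2/3}$ and $1$ carries the excess mass $(T-1)/4$. This is the finite $N$ counterpart of the constant found in \cite{Ni}. At the hard edge, a window whose width lies strictly between the orders $N^{-2}$ and $1$ carries the excess $(T-1)/4+\max(-\alpha,0)$.

Finally, let $p=\infty$ or let $\alpha\ge0$ be fixed. Proposition \ref{delta} and integration by parts give (\ref{smooth}) for every continuous $f$ of bounded variation, at every $\beta$. If $\beta<2$, the measures $\rho-\rho_0$ are bounded in total variation by Proposition \ref{tv}. So (\ref{smooth}) extends to all continuous $f$ vanishing at infinity. If $\beta\ge2$ these measures are unbounded. By the uniform boundedness principle, there is then such an $f$ for which the left side of (\ref{smooth}) is unbounded.

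\begin{thebibliography}{99}

\bibitem{ABG} R.~Allez, J.-P.~Bouchaud and A.~Guionnet, ``Invariant $\beta$-ensembles and the Gauss--Wigner crossover,'' {\em Phys. Rev. Lett.} {\bf 109}, 094102 (2012).

\bibitem{AMR} Y.~Ameur, F.~Marceca and J.L.~Romero, ``Gaussian beta ensembles: the perfect freezing transition and its characterization in terms of Beurling--Landau densities,'' arXiv:2205.15054.

\bibitem{As} T.~Assiotis, ``BKT transition for ${\rm Sine}_\beta$,'' arXiv:2610.13484.

\bibitem{Bo} F.~Bornemann, ``Asymptotic expansions of Gaussian and Laguerre ensembles at the soft edge II: level densities,'' arXiv:2503.12644.

\bibitem{BH} P.~Bourgade and J.~Huang, ``Loop equations characterize random matrix statistics,'' arXiv:2607.07617.

\bibitem{BMP} P.~Bourgade, K.~Mody and M.~Pain, ``Optimal local law and central limit theorem for $\beta$-ensembles,'' {\em Commun. Math. Phys.} {\bf 390}, 1017--1079 (2022).

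\bibitem{DF} P.~Desrosiers and P.J.~Forrester, ``Hermite and Laguerre $\beta$-ensembles: asymptotic corrections to the eigenvalue density,'' {\em Nucl. Phys. B} {\bf 743}, 307--332 (2006).

\bibitem{DL} P.~Desrosiers and D.-Z.~Liu, ``Selberg integrals, super-hypergeometric functions and applications to $\beta$-ensembles of random matrices,'' {\em Random Matrices Theory Appl.} {\bf 4}, 1550007 (2015).

\bibitem{DE} I.~Dumitriu and A.~Edelman, ``Matrix models for beta ensembles,'' {\em J. Math. Phys.} {\bf 43}, 5830--5847 (2002).

\bibitem{DE2} I.~Dumitriu and A.~Edelman, ``Eigenvalues of Hermite and Laguerre ensembles: large beta asymptotics,'' {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 41}, 1083--1099 (2005).

\bibitem{DLP} C.~Dworaczek Guera, G.~Lambert and L.~Peilen, ``Mesoscopic transition for $\beta$-ensembles at intermediary temperature,'' arXiv:2609.25301.

\bibitem{FFG} P.J.~Forrester, N.E.~Frankel and T.M.~Garoni, ``Asymptotic form of the density profile for Gaussian and Laguerre random matrix ensembles with orthogonal and symplectic symmetry,'' {\em J. Math. Phys.} {\bf 47}, 023301 (2006); numbering as in arXiv:math-ph/0508031.

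\bibitem{FM} P.J.~Forrester and G.~Mazzuca, ``The classical $\beta$-ensembles with $\beta$ proportional to $1/N$: from loop equations to Dyson's disordered chain,'' arXiv:2102.09201.

\bibitem{FRS} P.J.~Forrester, A.A.~Rahman and B.-J.~Shen, ``Edge density expansions for the classical Gaussian and Laguerre ensembles,'' arXiv:2603.22974.

\bibitem{GFF} T.M.~Garoni, P.J.~Forrester and N.E.~Frankel, ``Asymptotic corrections to the eigenvalue density of the GUE and LUE,'' {\em J. Math. Phys.} {\bf 46}, 103301 (2005).

\bibitem{Jo} K.~Johansson, ``On fluctuations of eigenvalues of random Hermitian matrices,'' {\em Duke Math. J.} {\bf 91}, 151--204 (1998).

\bibitem{KB} F.~Kalisch and D.~Braak, ``Exact density of states for finite Gaussian random matrix ensembles via supersymmetry,'' {\em J. Phys. A} {\bf 35}, 9957--9969 (2002).

\bibitem{Ni} A.~Nikeghbali, ``Independent random variables, individual eigenvalues and spacings in beta ensembles,'' arXiv:2612.45702.

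\bibitem{Ol} F.W.J.~Olver, {\em Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{QV} Y.~Qu and B.~Valk\'o, ``On the pair correlation function of the ${\rm Sine}_\beta$ process,'' preprint (2025).

\bibitem{RRV} J.A.~Ram\'{\i}rez, B.~Rider and B.~Vir\'ag, ``Beta ensembles, stochastic Airy spectrum, and a diffusion,'' {\em J. Amer. Math. Soc.} {\bf 24}, 919--944 (2011).

\bibitem{Sz} G.~Szeg\H{o}, {\em Orthogonal Polynomials}, 4th edition, American Mathematical Society, 1975.

\end{thebibliography}
\end{document}
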